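\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title[Uniform boundedness in general position]{Absolute differentials and uniform boundedness of Shafarevich Conjecture-type over bases in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D22, 14J10, 14H10}

\begin{abstract}
We prove an Arakelov inequality for smooth projective families over a punctured curve, in which the Euler characteristic of the base is replaced by the maximal slope of its bundle of absolute differentials. This slope exceeds the number of algebraic relations among the moduli of the base by at most one. When it is bounded, the number of deformation types of families of canonically polarized manifolds, counted up to twist, grows at most polynomially in the genus and the number of punctures. For very general punctures the count is eventually a polynomial, and for families of curves we obtain an exact formula including twists. We also deduce a Noether--Lefschetz theorem for moduli maps on very general curves of large degree in a surface.
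\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\subsection{The classical case}\label{classical}
Throughout, $B$ is a smooth complex projective curve of genus $q$, and $S\subset B$ is a set of $s$ points with $2q-2+s>0$. We write $U=B\backslash S$.

\begin{theorem}[Parshin \cite{P}, Arakelov \cite{A}]\label{shaf}
For each $g\geq 2$, the nonisotrivial smooth families of curves of genus $g$ over $U$ fall into finitely many isomorphism classes.
\end{theorem}

Caporaso \cite{C} bounded the number of classes in terms of $(g,q,s)$, and Heier \cite{H1}, \cite{H2} made such bounds effective. These proofs start from an Arakelov inequality, which bounds the height of a family by a multiple of $2q-2+s$.

The number of families does grow exponentially. If $S\subset\CC$ contains $p_1,\ldots,p_{2g+1}$, then $y^2=(t-p_1)(x-t)\prod(x-p_i)$ defines a smooth family over $\PP^1\backslash S$, and it has $2^{s-1}$ quadratic twists. However, the moduli map of these families involves only $2g+1$ points of $S$, and its degree does not depend on $s$. We show that, for bases in general position, all families behave in this way, whatever the dimension of the fibers.

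General position is measured by the following two numbers.

\begin{definition}
Let $\tau$ be the transcendence degree over $\QQ$ of the field of moduli of $(B,S)$. The {\it defect} of $(B,S)$ is
$$c(B,S)=3q-3+s-\tau.$$
Next, choose a model $B_k$ over a finitely generated field $k\subset\CC$ such that the points of $S$ are $k$-rational. The vector bundle $\Omega_k=\Omega^1_{B_k/\QQ}(\log S)\otimes_k\CC$ on $B$ sits in an exact sequence
\begin{equation}\label{abs}
0\to\Omega^1_{k/\QQ}\otimes_k\OO_B\to\Omega_k\to\omega_B(S)\to 0.
\end{equation}
The {\it absolute slope} of $(B,S)$ is
$$\sigma(B,S)=\mu_{\max}(\Omega_k),$$
where $\mu_{\max}$ is the largest slope of a nonzero subbundle.
\end{definition}

The absolute slope is positive because $\deg\Omega_k>0$. Enlarging $k$ only adds a trivial summand to $\Omega_k$, so $\sigma(B,S)$ does not depend on $k$. The defect is the number of independent algebraic relations among the moduli of $(B,S)$, and it vanishes for very general $(B,S)$. We will see in Lemma \ref{sigma} that
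$$\sigma(B,S)\leq\min\{2q-2+s,\ c(B,S)+1\}.$$
The slope can be small even if the defect is large. For instance, a very general $d$-gonal curve of any genus has $\sigma\leq d$.

\subsection{The case of higher dimensional fibers}
Let $f$ be a smooth projective morphism to $U$ with connected fibers of dimension $n\geq 1$. A {\it semistable reduction} of $f$ consists of a finite cover $\pi:B'\to B$, \'etale over $U$, and an extension $f':X'\to B'$ of the pulled back family, such that $X'$ is a projective manifold and all fibers are reduced simple normal crossing divisors. It exists by \cite[Theorem 7.17]{KM}, since $U$ has \'etale covers with arbitrarily divisible ramification over $S$.

The following Theorem is our main result. It needs no positivity assumption on the fibers.

\begin{theorem}\label{mthm}
For every semistable reduction of $f$ and every $\nu\geq 1$,
$$\frac{\mu_{\max}\big(f'_*\omega_{X'/B'}^{\nu}\big)}{\deg\pi}\ \leq\ n\nu\,\sigma(B,S)\ \leq\ n\nu\,(c(B,S)+1).$$
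\end{theorem}

The known bound for the left hand side is $\frac{n\nu}{2}(2q-2+s)$, due to Viehweg--Zuo \cite{VZ2} and M\"oller--Viehweg--Zuo \cite{MVZ}; see \cite{LYZ} for a strict version. For very general $(B,S)$, Theorem \ref{mthm} replaces it by $n\nu$.

To apply this to the Shafarevich problem, we fix positive integers $n$ and $v$.

\begin{definition}
An {\it admissible family} over $U$ is a nonisotrivial smooth projective family whose fibers $F$ are canonically polarized of dimension $n$ with $K_F^n=v$. {\it Deformation types} are the classes of the equivalence relation generated by smooth projective families over $U\times T$, where $T$ is a connected variety and all restrictions to $U\times\{t\}$ are admissible.

Two admissible families are {\it twists} of each other if they induce the same map to the coarse moduli space. We let $N(B,S)$ be the number of classes of the equivalence relation generated by deformations and twists.
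\end{definition}

Finiteness of the number of deformation types goes back to Bedulev--Viehweg \cite{BV}, who assumed the minimal model program for $n>2$. Kov\'acs--Lieblich \cite{KL} proved a uniform bound. Heier \cite{H2} gave an effective bound in terms of intersection numbers on the total space, and Heier--Takayama \cite{HT} gave one in terms of $(n,v,q,s)$. None of these results distinguishes general bases from special ones.

\begin{theorem}\label{count}
There is a constant $C=C(n,v)$ such that the following holds whenever $\sigma(B,S)\leq a$.
\begin{enumerate}
\item If $U$ carries an admissible family, then $B$ has gonality at most $Ca$.
\item Every admissible family over $U$ has a twist that extends smoothly over all but at most $Ca$ points of $S$.
\item $N(B,S)\leq C'(q+s)^{Ca}$, where $C'$ depends only on $(n,v,a)$.
\end{enumerate}
\end{theorem}

In particular, a very general pointed curve of large genus carries no admissible family, however many punctures it has. If only the punctures are general, the bound in (3) becomes a formula.

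\begin{theorem}\label{poly}
Let $B$ be arbitrary, and let $S_0\subset B$ be any finite set. There is a polynomial $P$ such that
$$N(B,S_0\cup\{p_1,\ldots,p_t\})=P(t)$$
for all large $t$ and very general $(p_1,\ldots,p_t)\in B^t$.
\end{theorem}

Curves of large degree in a fixed surface may have unbounded absolute slope. It is still small enough to force an extension theorem.

\begin{theorem}\label{NL}
Let $Z$ be a smooth projective surface with a very ample divisor $H$. Let $d$ be sufficiently large in terms of $(Z,H,n,v)$, and let $B\in|dH|$ be very general. Then the moduli map of every admissible family over $B$ is the restriction of a rational map on $Z$ which, outside a finite set, is \'etale locally the moduli map of a smooth family. If $Z$ is rational, there is no admissible family over $B$.
\end{theorem}

Section \ref{last} gives sharper statements for families of curves, including an exact formula for the number in Theorem \ref{shaf}.

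The closest earlier work is that of Landesman--Litt \cite{LL}, which builds on Biswas--Heu--Hurtubise \cite{BHH}. They show that consecutive Harder--Narasimhan slopes of a general isomonodromic deformation of an irreducible flat bundle differ by at most $1$. They also show that a nonisotrivial family of curves over a very general pointed curve of genus $q$ has genus at least $\sqrt{q+1}$. The duality argument in Lemma \ref{sigma}(1) is modeled on theirs. Their results concern local systems, and the cohomology of a family of canonically polarized manifolds need not detect its variation. We therefore work with the Higgs sheaves of Viehweg--Zuo \cite{VZ1}. The main observation is that the Kodaira--Spencer map of every family factors through the one bundle $\Omega_k^\vee$, which up to trivial summands depends only on the base. Results related to Theorem \ref{NL} are Serrano's extension theorem for pencils \cite{Se} and Litt's Lefschetz theorems for ample divisors of dimension at least two \cite{Li}.

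\begin{remark}
Pulling back a fixed family over $\PP^1$ by rational functions of large degree shows that the linear dependence on $\sigma$ and on $c$ in Theorem \ref{mthm} cannot be improved. The results have two limitations. If $(B,S)$ is defined over a number field, then $\sigma=2q-2+s$ and we obtain nothing new. Also, while Theorem \ref{mthm} is explicit, the constants in Theorems \ref{count} and \ref{NL} depend on a projective embedding of the moduli space, and we do not compute them.
\end{remark}

\section{Proof of Theorem \ref{mthm}}
We use freely that, on a complex curve, semistability is preserved by tensor products, symmetric powers and finite pullbacks.

\begin{lemma}\label{sigma}
\begin{enumerate}
\item $\sigma(B,S)\leq\min\{2q-2+s,\ c(B,S)+1\}$.
\item Let $\pi:B'\to B$ be finite and \'etale over $U$, and let $S'\subset\pi^{-1}(S)$. Then $\sigma(B',S')\leq\deg\pi\cdot\sigma(B,S)$.
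\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma$ and $c$ for the invariants of $(B,S)$. Let $E\subset\Omega_k$ be semistable of slope $\sigma$. As $\sigma>0$, there is no nonzero map from $E$ to a trivial bundle. So the composition $E\to\omega_B(S)$ is nonzero, and $\sigma\leq 2q-2+s$.

The extension class of \eqref{abs} is the Kodaira--Spencer map
$$\kappa:{\rm Der}_\QQ(k,\CC)\to H^1(B,T_B(-S)).$$
This is the differential of the classifying map from ${\rm Spec}\,k$ to the moduli stack of pointed curves over $\QQ$. By generic smoothness, its rank is $\tau$. Tensor \eqref{abs} with $\omega_B$. The boundary map on $H^0(B,\omega_B^2(S))$ is Serre dual to $\kappa$, so the image of
\begin{equation}\label{image}
H^0(B,\Omega_k\otimes\omega_B)\to H^0(B,\omega_B^2(S))
\end{equation}
has dimension $3q-3+s-\tau=c$.

Suppose that $\sigma>c+1$. Let $R$ consist of $c+1$ distinct points at which $E\to\omega_B(S)$ is surjective. Then
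$$H^1(B,E\otimes\omega_B(-R))={\rm Hom}(E,\OO_B(R))^\vee=0.$$
Hence $H^0(B,E\otimes\omega_B)$ surjects onto $\omega_B^2(S)|_R$. The image of \eqref{image} then has dimension at least $c+1$, a contradiction.

For (2), choose $k$ such that $\pi$ and the points of $\pi^{-1}(S)$ are defined over $k$. Since $\pi$ is logarithmically \'etale,
$$\Omega^1_{B'_k/\QQ}(\log S')\subset\Omega^1_{B'_k/\QQ}(\log\pi^{-1}(S))=\pi^*\Omega^1_{B_k/\QQ}(\log S),$$
and the claim follows.
\end{proof}

The assertion about $d$-gonal curves in Subsection \ref{classical} follows by applying (2) to a cover of $\PP^1$ with very general branch points.

By Lemma \ref{sigma}, it suffices to prove the first inequality of Theorem \ref{mthm} when $\pi$ is the identity. So let $f:X\to B$ be semistable and smooth over $U$. Put
$$\Delta=f^{-1}(S),\qquad\Theta=\Omega^1_{X/B}(\log\Delta)^\vee,\qquad F^p=R^pf_*\textstyle\bigwedge^p\Theta.$$
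We have $F^0=\OO_B$, cup products $F^1\otimes F^p\to F^{p+1}$, and the Kodaira--Spencer map $\rho_f:T_B(-S)\to F^1$.

\begin{lemma}\label{factor}
If $f$ and the components of $\Delta$ are defined over $k$, then $\rho_f$ factors as
$$T_B(-S)\hookrightarrow\Omega_k^\vee\to F^1.$$
\end{lemma}

\begin{proof}
Since $f$ is logarithmically smooth, there is an exact sequence of vector bundles
$$0\to f^*\Omega^1_{B_k/\QQ}(\log S)\to\Omega^1_{X_k/\QQ}(\log\Delta)\to\Omega^1_{X_k/B_k}(\log\Delta)\to 0.$$
Extend scalars to $\CC$ and dualize. This gives an extension of $f^*\Omega_k^\vee$ by $\Theta$, with edge map $\Omega_k^\vee\to F^1$. Its pullback to $f^*T_B(-S)$ is
$$0\to\Theta\to T_X(-\log\Delta)\to f^*T_B(-S)\to 0,$$
whose edge map is $\rho_f$.
\end{proof}

We now recall the Hodge theory that we need. Let $h:Y\to B$ be a surjective morphism from a projective manifold. Assume that it is smooth outside a finite set $S^+\subset B$ and that $\Pi=h^{-1}(S^+)_{\rm red}$ has simple normal crossings. The sheaves
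$$E^p=R^ph_*\Omega^{n-p}_{Y/B}(\log\Pi)$$
are locally free \cite{St}, and they come with Kodaira--Spencer edge maps $\theta:E^p\to E^{p+1}\otimes\omega_B(S^+)$. Then
\begin{equation}\label{neg}
\deg W\leq 0\quad\text{for every subsheaf }W\subset E^p\text{ with }\theta(W)=0.
\end{equation}
This is \cite[Lemma 1.2 and Proposition 1.3]{VZ1}. The Proposition is stated there in rank one. Its proof pulls back to a semistable reduction and applies the Lemma, and it is valid in any rank.

The next Lemma uses the cyclic covering construction of \cite{VZ1}. The difference is that we take iterated cup products with a bundle larger than $T_B(-S)$.

\begin{lemma}\label{vz}
Let $u:\TT\to F^1$ be a map from a vector bundle whose image contains that of $\rho_f$. Let $a\geq 0$ satisfy $\mu_{\max}(\TT^\vee)\leq a$. If $A$ is a line bundle on $B$ with a nonzero map $A^\nu\to f_*\omega_{X/B}^\nu$ for some $\nu\geq 1$, then $\deg A\leq na$.
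\end{lemma}

\begin{proof}
Put $L=\omega_{X/B}\otimes f^*A^{-1}$. We are given a nonzero section of $L^\nu$. Extract its $\nu$-th root and desingularize a component of the resulting cover. This yields a generically finite morphism $\psi:Y\to X$ from a projective manifold and a nonzero section $\xi$ of $\psi^*L$. After further blowing up, $h=f\circ\psi$ satisfies the assumptions above for some $S^+\supset S$.

Tensor the sequence
$$0\to f^*\omega_B(S)\otimes\Omega^{j-1}_{X/B}(\log\Delta)\to\Omega^j_X(\log\Delta)\to\Omega^j_{X/B}(\log\Delta)\to 0$$
with $L^{-1}$. Pulling back forms and multiplying by $\xi$ maps its pullback to the corresponding sequence for $(Y,\Pi)$ over $(B,S^+)$. By semistability, $\omega_{X/B}=\Omega^n_{X/B}(\log\Delta)$, so
$$\Omega^{n-p}_{X/B}(\log\Delta)\otimes L^{-1}=f^*A\otimes\textstyle\bigwedge^p\Theta.$$
We obtain maps $\alpha_p:A\otimes F^p\to E^p$ that commute with the edge maps. On $A\otimes F^p$, the edge map is cup product with $\rho_f$, up to sign. Moreover, $\alpha_0\neq 0$, because $\psi$ is generically \'etale and $\xi\neq 0$.

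Let $W^p$ be the image of the composition
$$A\otimes\TT^{\otimes p}\to A\otimes F^p\to E^p,$$
where the first arrow is given by $u$ and cup product. The image of $\rho_f$ lies in the image of $u$, so
$$\theta(W^p)\subset W^{p+1}\otimes\omega_B(S^+).$$
We have $W^0\neq 0$ and $W^{n+1}=0$. Let $p\leq n$ be maximal with $W^p\neq 0$. Then $\deg W^p\leq 0$ by \eqref{neg}. On the other hand, every quotient bundle of $A\otimes\TT^{\otimes p}$ has slope at least $\deg A-pa$. Thus $\deg A\leq pa\leq na$.
\end{proof}

We can now finish the proof of Theorem \ref{mthm}. Let $V\subset f_*\omega^\nu_{X/B}$ be semistable of maximal slope $\mu$. Take a cover $\gamma:B_1\to B$ of large degree $e$ that is \'etale over $S$. The base change $f_1:X_1\to B_1$ is again semistable. By flat base change, its sheaves $F^p$ and its pluricanonical direct images are the pullbacks of those of $f$. By Lemma \ref{factor}, its Kodaira--Spencer map factors through $\TT=\gamma^*\Omega_k^\vee$, and $\mu_{\max}(\TT^\vee)=e\,\sigma(B,S)$.

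Choose a line bundle $A$ on $B_1$ with
$$e\mu/\nu-1\leq\deg A<e\mu/\nu.$$
For large $m$, the bundle ${\rm Sym}^m(\gamma^*V\otimes A^{-\nu})$ is semistable of large slope and hence globally generated. Its multiplication map to $f_{1*}\omega_{X_1/B_1}^{m\nu}\otimes A^{-m\nu}$ is nonzero, as the generic fiber is integral. So there is a nonzero map $A^{m\nu}\to f_{1*}\omega^{m\nu}_{X_1/B_1}$. Lemma \ref{vz} gives
$$e\mu/\nu-1\leq ne\,\sigma(B,S).$$
Letting $e$ tend to infinity proves the Theorem. \qed

\section{Proof of Theorems \ref{count} and \ref{poly}}\label{counting}
Let $\MM$ be the moduli stack of canonically polarized manifolds of dimension $n$ and volume $v$, and let $M$ be its coarse space. The closure of $\MM$ in the stack of stable varieties is a proper Deligne--Mumford stack. Its coarse space $\Mbar$ is projective, and for sufficiently divisible $\nu$ the determinant of the $\nu$-canonical direct image defines an ample $\QQ$-line bundle on $\Mbar$ (see \cite{Ko}, \cite{Fu}, \cite{KP}). We fix an embedding $\Mbar\subset\PP^\ell$ by a multiple of this bundle. Degrees of maps to $\Mbar$ refer to this embedding. The constants $C_1,C_2$ below depend only on $(n,v)$.

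\begin{lemma}\label{degree}
The moduli map $\varphi:B\to\Mbar$ of an admissible family over $U$ has degree at most $C_1\sigma(B,S)$.
\end{lemma}

\begin{proof}
The relative canonical model of a semistable reduction exists by \cite{BCHM}. It is a stable family with moduli map $\varphi\circ\pi$, and its $\nu$-canonical direct image is $f'_*\omega^\nu_{X'/B'}$. So $\deg\varphi$ is a fixed multiple of $\deg(f'_*\omega^\nu_{X'/B'})/\deg\pi$. The rank of the direct image is bounded in terms of $(n,v)$, and Theorem \ref{mthm} applies.
\end{proof}

We next describe the families with a given moduli map. Let $\varphi:B\to\Mbar$ be nonconstant with $\varphi^{-1}(M)\neq\emptyset$. Let $\BB_\varphi$ be the normalization of $(\varphi^{-1}(M)\times_M\MM)_{\rm red}$. This is a smooth Deligne--Mumford curve with coarse space $\varphi^{-1}(M)$. It is therefore a gerbe, with a finite group $G_\varphi$, over an orbifold curve \cite{BN}. Let $e_p$ be the order of this orbifold at $p$, and put $e_p=\infty$ if $\varphi(p)\notin M$. We call
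$$\Sigma(\varphi)=\{p\in B\mid e_p>1\}$$
the set of {\it essential points}.

By the universal property of normalization, the families over $U$ with moduli map $\varphi$ are the sections of $\BB_\varphi$ over $U$. The coarse map is $z\mapsto z^{e_p}$ in an orbifold chart, so a section can exist only if $\Sigma(\varphi)\subset S$. In that case $\BB_\varphi$ is a gerbe over $U$, and there is an exact sequence
\begin{equation}\label{pi1}
1\to G_\varphi\to\pi_1(\BB_\varphi|_U)\to\pi_1(U)\to 1.
\end{equation}
Isomorphism classes of sections correspond to $G_\varphi$-conjugacy classes of splittings. In particular, a gerbe over a smooth affine curve always has a section, because the fundamental group is free.

A reduced Deligne--Mumford stack over $\CC$ is generically a gerbe over its coarse space. So $M$ has a finite stratification such that the reduced preimage in $\MM$ of each stratum $M_i$ is a gerbe over $M_i$. Choose $C_2\geq 1$ such that $\Mbar$ and all the sets $\overline{M_i}\backslash M_i$ are cut out in $\PP^\ell$ by forms of degree $C_2$.

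\begin{lemma}\label{essential}
The set $\Sigma(\varphi)$ has at most $C_2\deg\varphi$ elements.
\end{lemma}

\begin{proof}
Let $M_i$ contain the image of the generic point of $B$. Over $\varphi^{-1}(M_i)$, the stack $\BB_\varphi$ is the pullback of a gerbe, so there are no essential points. The other points of $B$ map to a hypersurface of degree $C_2$ not containing $\varphi(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Put $C=C_1C_2$ and $D=C_1a$. We may assume that an admissible family exists. Its moduli map $\varphi$ has degree at most $D$. Some ratio of coordinates is then a nonconstant function of degree at most $D$ on $B$, which proves (1).

For (2), we may assume $S\neq\emptyset$. Let $S'=\Sigma(\varphi)$ if this set is nonempty, and let $S'$ be one point of $S$ otherwise. Then $S'$ has at most $Ca$ points, and a section of $\BB_\varphi$ over $B\backslash S'$ is the required twist.

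In the proof of (3), ``bounded'' means bounded in terms of $(n,v,a)$. Let $\pi:B\to B_0$ correspond to the subfield of $\CC(B)$ generated by all functions of degree at most $D$. Then $\deg\pi\leq D$. Each proper enlargement of a nonconstant subfield at least halves its index, so at most $1+\log_2D$ of these functions generate $\CC(B_0)$. Thus $B_0$ is birational to a curve of bounded degree in a product of lines, and its genus is bounded. The moduli map of every admissible family factors as $\varphi_0\circ\pi$ with $\deg\varphi_0\leq D$.

Choose a smooth family $\mathcal C\to Q$, with $Q$ of finite type, that contains all curves within this genus bound. Consider the nonconstant maps $\varphi_0$ of degree at most $D$ from fibers of $\mathcal C$ to $\Mbar$ whose image meets $M$. They form a scheme of finite type over $Q$. Reduction and normalization commute with passage to the general fiber. By Noetherian induction, this scheme is therefore covered by the images of finitely many varieties $R$ with the following properties:
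\begin{itemize}
\item the essential points form disjoint sections $x_1,\ldots,x_r$ of $\mathcal C_R\to R$, with constant orders $e_1,\ldots,e_r$;
\item the stacks $\BB_{\varphi_0}$ are the fibers of one gerbe, equipped with a map to $\MM$, over the family of orbifold curves defined by the $(x_i,e_i)$.
\end{itemize}
Here the sections with $e_i=\infty$ are removed. These data depend only on $(n,v,a)$, and $r\leq Ca$ by Lemma \ref{essential}. The fibers of the map
$$x=(x_1,\ldots,x_r):R\to\mathcal C\times_Q\cdots\times_Q\mathcal C$$
have a bounded number of irreducible components. For $r=0$, the target is $Q$.

Fix a point of $Q$ representing $B_0$. An admissible family with moduli map $\varphi_0\circ\pi$ gives a map $U\to\BB_{\varphi_0}$ lying over $\pi$. So every point of $\pi^{-1}(x_i)$ either belongs to $S$ or has ramification index divisible by $e_i$. As $\pi$ has at most $2q+2D$ ramification points, there are at most $s+2q+2D$ choices for each $x_i$. Hence the maps $\varphi_0$ lie in at most $C'(q+s)^{Ca}$ irreducible components of fibers of the maps $x$.

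It remains to see that each such component accounts for only one class. Let $T$ be a desingularization of it, and let $t_0\in T$ come from an admissible family. The orbifold curve is constant along $T$, and $U$ maps to it. By pullback, we obtain a gerbe over $U\times T$ with a map to $\MM$. The given family is a section over $U\times\{t_0\}$.

The groupoids of sections over $U\times\{t\}$ are finite and locally constant in $t$. They form an \'etale stack $T'$ with finite coarse map to $T$, and there is a tautological section over $U\times T'$. These objects are algebraic by the Riemann existence theorem. The connected component of $T'$ through the given family is irreducible and surjects onto $T$. Any two of its connected \'etale charts overlap, so all of its points have the same deformation type. Any admissible family whose moduli map comes from $T$ is a twist of one of them. This proves (3).
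\end{proof}

For Theorem \ref{poly}, we use the following result of Sam--Snowden \cite[\S 7.1]{SS}. Let ${\rm OI}$ be the category of the sets $[t]=\{1,\ldots,t\}$, $t\geq 0$, with increasing injections. If $V$ is a finitely generated functor from ${\rm OI}$ to vector spaces, then $\dim V([t])$ is a polynomial in $t$ for large $t$.

\begin{proof}[Proof of Theorem \ref{poly}]
Let $k_0\subset\CC$ be a countable algebraically closed field of definition of $(B,S_0)$. For an algebraically closed field $K\supset k_0$ and a finite set $S\subset B(K)$, let $\mathcal N_K(S)$ be the set of admissible families over $B_K\backslash S$ modulo deformations and twists.

This set does not change under algebraically closed extensions of $K$. Indeed, a family over the larger field spreads out over an irreducible $K$-variety, so it deforms to a family defined over $K$. Likewise, a chain of deformations and twists between two families defined over $K$ spreads out, and it specializes to a chain over $K$.

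Fix a nonconstant point $p(x)\in B(k_0[[x]])$. Consider the algebraically closed field of Hahn series $k_0((\QQ^t))$, where $\QQ^t$ is ordered lexicographically. Let $x_1,\ldots,x_t$ be the monomials of the standard basis. The points $p(x_1),\ldots,p(x_t)$ are independent generic points over $k_0$, since the valuations of the $x_i$ are linearly independent. Let $K_t$ be the algebraic closure of the field they generate inside $k_0((\QQ^t))$, and put
$$\mathcal N(t)=\mathcal N_{K_t}\big(S_0\cup\{p(x_1),\ldots,p(x_t)\}\big).$$
The cardinality of $\mathcal N(t)$ is the number in the Theorem. It is finite by Theorem \ref{count}(3), and it is zero if $2q-2+s\leq 0$ by \cite[Theorem 0.1]{VZ1}.

An increasing injection $\iota:[t]\to[t']$ induces an order preserving embedding $\QQ^t\to\QQ^{t'}$. This gives an embedding $K_t\to K_{t'}$ sending $p(x_i)$ to $p(x_{\iota(i)})$. Base change and restriction thus make $\mathcal N$ a functor on ${\rm OI}$.

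Since $\dim{\rm Aut}(B)\leq 3$, our pointed curves have $\tau\geq t-3$. Their defect is therefore at most $3q+|S_0|$, independently of $t$. By Lemma \ref{sigma}(1) and Theorem \ref{count}(2), every element of $\mathcal N(t)$ comes from some $\mathcal N(j)$ with $j\leq C(3q+|S_0|+1)$. So the vector spaces with bases $\mathcal N(t)$ form a finitely generated functor, and the Theorem follows.
\end{proof}

\section{Proof of Theorem \ref{NL}}
In this section, ``bounded'' and $O(\cdot)$ refer to constants depending only on $(Z,H,n,v)$. Let $k_0\subset\CC$ be a finitely generated field over which $Z$, $H$, the embedding of $\Mbar$ and its stratification are defined. We assume that $B$ is a generic point of $|dH|$ over $k_0$. The genus of $B$ grows quadratically in $d$, but its absolute slope does not.

\begin{lemma}\label{linear}
$\sigma(B,\emptyset)=O(d)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kernel of $H^0(Z,dH)\otimes\OO_Z\to\OO_Z(dH)$. The universal curve in $Z\times|dH|$ is the bundle of lines in $\mathcal K$ over $Z$. Let $k$ be the function field of $|dH|$ over $k_0$. The cotangent sequence of this bundle and the Euler sequence give an exact sequence
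$$0\to\Omega^1_{Z_{k_0}/\QQ}|_B\to\Omega_k\to\mathcal K^\vee|_B.$$

The bundle $\mathcal K(H)$ has the global sections $\lambda F\otimes\lambda'-\lambda'F\otimes\lambda$, where $\lambda,\lambda'\in H^0(Z,H)$ and $F\in H^0(Z,(d-1)H)$. For large $d$, all sections of $dH$ are polynomials in the sections of $H$. Such a polynomial vanishes at a point only if it lies in the ideal of the linear forms vanishing there. Hence these sections generate $\mathcal K(H)$, and $\mathcal K^\vee$ is a subbundle of a sum of copies of $\OO_Z(H)$.

The fixed bundle $\Omega^1_{Z_{k_0}/\QQ}$ is a subbundle of a sum of copies of $\OO_Z(bH)$ for some $b\geq 1$. It follows that $\sigma(B,\emptyset)\leq bdH^2$.
\end{proof}

Now let $\varphi:B\to M$ be the moduli map of an admissible family. By Lemmas \ref{degree} and \ref{linear}, $\deg\varphi=O(d)$.

\begin{lemma}\label{extend}
For large $d$, the map $\varphi$ is the restriction of a rational map $\Psi:Z\dashrightarrow\Mbar$ given by sections of $m_0H$, with $m_0$ bounded.
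\end{lemma}

\begin{proof}
Let $y_0,\ldots,y_\ell$ be the coordinates of $\varphi$, numbered such that $y_0\neq 0$. Put $m=\lfloor d/2\rfloor$. For large $d$ we have $h^0(Z,mH)>\deg\varphi$, so some nonzero section $a_0$ of $mH$ vanishes on the divisor of $y_0$. It does not vanish identically on $B$, since $m<d$. The sections $a_0y_i/y_0$ of $mH|_B$ are regular. They lift to sections $a_i$ on $Z$, because $H^1(Z,(m-d)H)=0$ by Kodaira vanishing. Then $\Psi=[a_0,\ldots,a_\ell]$ restricts to $\varphi$.

Remove the fixed part of this linear system, and let $\Gamma$ be the class of the moving part. It is nef, and $mH-\Gamma$ is effective. The base scheme of the moving part lies in the intersection of two general members, so its intersection with $B$ has length at most $\Gamma^2\leq mH\cdot\Gamma$. Consequently,
$$\deg\varphi\geq dH\cdot\Gamma-mH\cdot\Gamma\geq\tfrac d2\,H\cdot\Gamma,$$
and $H\cdot\Gamma$ is bounded. An effective divisor of bounded degree is contained in a member of $|m_0H|$ with $m_0$ bounded, so $\Psi$ is given by sections of $m_0H$.

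Finally, the equations of $\Mbar$ pull back to sections of $C_2m_0H$ that vanish on $B$. They are zero once $d>C_2m_0$.
\end{proof}

Over the open set on which $\Psi$ is a morphism to $M$, let $\ZZ$ be the normalization of the reduced pullback of $\MM$. Let $Z^\circ$ be the largest open subset of $Z$ over which $\ZZ$ is a gerbe. A gerbe has sections \'etale locally, so we must show that $Z\backslash Z^\circ$ is finite.

Suppose that it contains an irreducible curve $E$. As in Lemma \ref{essential}, $\Psi$ maps the complement of some member of $|C_2m_0H|$ into one stratum $M_i$, and the reduced pullback of $\MM$ is already a gerbe there. So $\delta=H\cdot E$ is bounded. Moreover, for large $d$ the curve $B$ meets this complement, so the family $B\to\MM$ lifts to $\ZZ$.

By Lemma \ref{extend}, $\Psi$ is defined over an algebraically closed field $k_1$ of bounded transcendence degree over $k_0$. Then $E$ is also defined over $k_1$. We claim that there is a finite set $\Phi\subset E(k_1)$, containing the singular points of $E$, such that $B$ does not meet $E$ transversally at any point outside $\Phi$.

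If the generic point of $E$ maps to $\Mbar\backslash M$, then $B$ meets $E$ only at points of indeterminacy of $\Psi$, and the claim holds. Otherwise, at all but finitely many points of $E$, the map $\ZZ\to Z$ has the form $(x,y)\mapsto(x^e,y)$ in a smooth chart, where $E$ is the zero set of the first coordinate. We have $e\geq 2$, because $E$ does not meet $Z^\circ$. As $B$ lifts locally to this chart, its intersection multiplicity with $E$ is divisible by $e$. This proves the claim.

Let $W\subset|dH|$ be the set of members that do not contain $E$ and do not meet it transversally outside $\Phi$. This set is constructible and defined over $k_1$. Their divisors on the normalization of $E$ have degree $d\delta$ and no simple point away from $\Phi$, so they depend on at most $d\delta/2$ parameters. On the other hand, curves of bounded degree form a bounded family, so the linear series cut out on $E$ by $|dH|$ has dimension $d\delta-O(1)$. Therefore $W$ has codimension at least $d/2-O(1)$.

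Since $B\in W$ is generic over $k_0$, the codimension of $W$ is at most the transcendence degree of $k_1$ over $k_0$. This is a contradiction for large $d$. Hence $Z\backslash Z^\circ$ is finite.

If $Z$ is rational, then two general points are joined by a map $\PP^1\to Z^\circ$. The pullback of $\ZZ$ has a section over the affine line, and this family is isotrivial by \cite[Theorem 0.1]{VZ1}. So $\Psi$ is constant, which is impossible. \qed

\section{Exact counts in the classical case}\label{last}
We return to families of curves of genus $g\geq 2$. Here the twists can be counted as well.

\begin{corollary}\label{formula}
Let $B$ be arbitrary, and let $S_0\subset B$ be any finite set. There are integers $m_{a,j}\geq 0$, for $1\leq a\leq 84(g-1)$ and $j\geq 0$, almost all zero, with the following property. Let $S\neq\emptyset$ be the union of $S_0$ and $t$ very general points, with $2q-2+s>0$. Then the number of isomorphism classes in Theorem \ref{shaf} is
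$$\sum_{a,j}m_{a,j}\binom tj\,a^{2q-2+s}.$$
\end{corollary}

\begin{proof}
Fix a nonconstant map $\varphi$ with $\Sigma(\varphi)\subset S$, and write $G=G_\varphi$. This is the automorphism group of a curve of genus $g$, so $|G|\leq 84(g-1)$. Call a conjugacy class of $G$ {\it stable} if it is preserved by the outer action of $\pi_1(B\backslash\Sigma(\varphi))$. This notion does not depend on $S$.

The group $\pi_1(U)$ is free of rank $2q-1+s$, and a splitting of \eqref{pi1} is a choice of a lift of each generator. The number of lifts of a generator that commute with $z\in G$ equals the order of the centralizer $Z_G(z)$ if the generator preserves the class of $z$. Otherwise it is zero. By Burnside's lemma, the number of families over $U$ with moduli map $\varphi$ is
$$\sum_{[z]\text{ stable}}|Z_G(z)|^{2q-2+s}.$$

Let $k_0$ be a countable algebraically closed field of definition of $(B,S_0)$, and let $J$ be a set of $j$ independent generic points over $k_0$. Let $m_{a,j}$ be the number of pairs $(\varphi,[z])$ such that $\Sigma(\varphi)\backslash S_0=J$, the class $[z]$ is stable, and $|Z_G(z)|=a$. This number is finite by Theorem \ref{shaf}. It does not depend on $J$, because any two such sets are conjugate under ${\rm Aut}(\CC/k_0)$.

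As in the proof of Theorem \ref{poly}, the defect of $(B,S_0\cup J)$ is at most $3q+|S_0|$. Lemmas \ref{degree} and \ref{essential} then show that $m_{a,j}=0$ for $j>C(3q+|S_0|+1)$. Summing over all subsets $J\subset S\backslash S_0$ gives the formula.
\end{proof}

\begin{corollary}
Let $Z$ and $H$ be as in Theorem \ref{NL}. For large $d$, the number of nonisotrivial smooth families of curves of genus $g$ over a very general $B\in|dH|$, counted up to twist, is bounded in terms of $(Z,g)$ alone. It is zero if $\pi_1(Z)$ is finite.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{NL}, it suffices to count the nonconstant rational maps $\Psi:Z\dashrightarrow M_g$ for which $Z\backslash Z^\circ$ is finite. Suppose there were an infinite sequence of them. A very general member of $|H|$ would lie in all the sets $Z^\circ$, and the restrictions of the maps to it would be distinct and nonconstant. After three points are removed, each restriction is the moduli map of a smooth family. This contradicts Theorem \ref{shaf}.

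If $\pi_1(Z)=\pi_1(Z^\circ)$ is finite, then so is the fundamental group of $\ZZ|_{Z^\circ}$. The Jacobians then have finite monodromy, so their period map is constant. By the Torelli theorem, $\Psi$ is constant.
\end{proof}

Finally, Theorem \ref{mthm} shows that the critical values of a large semistable family satisfy many algebraic relations.

\begin{corollary}
If $S$ is the set of critical values of a nonisotrivial, relatively minimal semistable family $f:X\to B$ of curves of genus $g\geq 2$, then
$$c(B,S)\geq\frac{s}{12g}-1.$$
\end{corollary}

\begin{proof}
We have $K_{X/B}^2\geq 0$, and each singular fiber has a node. Noether's formula therefore gives $s\leq 12\deg f_*\omega_{X/B}$. The bundle $f_*\omega_{X/B}$ has rank $g$ and is compatible with semistable reduction, so its degree is at most $g(c(B,S)+1)$ by Theorem \ref{mthm}.
\end{proof}

\end{document}
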